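\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Notations}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent$\bullet$ \textsf{#1}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Euclidean distortion of Hilbert geometries]{The Euclidean distortion of polygonal and polytopal Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least distortion of a bi-Lipschitz map from the Hilbert geometry of a convex $n$-gon onto the Euclidean plane lies between $n/\pi$ and $n/\pi+Cn^{2/3}$, whatever the shape of the polygon. In each dimension, we bound the distortion of a polytope from below in terms of its number of flags, and from above in terms of its number of facets alone. The upper bound is polynomial in dimension three.
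\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a bounded open convex subset of $\R^m$, with $m\geq2$. The line through two distinct points $x,x'\in\cC$ leaves $\cC$ at two points $y,y'$, named so that $y,x,x',y'$ appear in this order. The \emph{Hilbert metric} of $\cC$ is
\[
d_\cC(x,x')=\frac12\ln\frac{|x'-y|\,|x-y'|}{|x-y|\,|x'-y'|},
\]
where $|\cdot|$ is the Euclidean norm. It is complete and projectively invariant, and segments are geodesics for it. We refer to \cite{Ver14} for background.

The \emph{Euclidean distortion} $D(\cC)\in[1,\infty]$ is the infimum of the numbers $D$ for which some bijection $\Phi:\cC\to\R^m$ satisfies
\begin{equation}\label{eq:dist}
\frac1D\,d_\cC(x,x')\leq|\Phi(x)-\Phi(x')|\leq d_\cC(x,x')\qquad(x,x'\in\cC).
\end{equation}

\medskip

It is known when this quantity is finite. A simplex is isometric to a normed space \cite{Nus88,dlH93}, and no other domain is \cite{FK05}. Colbois, Vernicos and Verovic \cite{CVV} proved that $D(\cC)<\infty$ for polygons. Bernig \cite{Ber09} and Vernicos \cite{Ver15} independently extended this to polytopes, and Colbois and Verovic \cite{CV11} showed that $D(\cC)=\infty$ in all other cases. The constants produced in \cite{CVV,Ber09,Ver15} depend on the shape of the polytope. Already for pentagons the space of projective shapes is not compact, and we know of no bound in the literature that is uniform over it.

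On the other hand, Vernicos and Walsh \cite{VW21} showed that the asymptotic volume of a polytope is proportional to its number $N$ of complete flags of faces, and Flamm and Parreau \cite{FP25} described its asymptotic cone as a union of $N$ Weyl chambers. Comparing volumes then gives a lower bound of order $N^{1/m}$, that is, $\sqrt n$ for an $n$-gon.

\medskip

Our main result (Theorem~\ref{thm:plane}) is the asymptotically sharp form of the theorem of \cite{CVV}: there is an absolute constant $C$ such that \emph{every} convex $n$-gon $\cP$ satisfies
\[
\frac n\pi\leq D(\cP)\leq\frac n\pi+Cn^{2/3}.
\]
We also make the theorem of Bernig and Vernicos uniform (Theorem~\ref{thm:space}): a polytope $\cP\subset\R^m$ with $n$ facets and $N$ flags satisfies
\[
\Big(\frac{N}{m!\,\omega_m}\Big)^{1/(m-1)}\leq D(\cP)\leq C(m,n),
\]
where $\omega_m$ is the volume of the Euclidean unit ball. Hence a family of domains in $\R^m$ has bounded distortion exactly when it consists of polytopes with a bounded number of facets. For $m=3$ we obtain $D(\cP)\leq240\,n^8$ (Theorem~\ref{thm:three}).

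\medskip

The closest Riemannian result is the optimal bi-Lipschitz parametrization, by Bonk and Lang \cite{BL03}, of complete planes with controlled integral curvature. Applied to the Blaschke metric of a polygon \cite{DW15}, which is uniformly comparable to the Hilbert metric \cite{BH13}, it should yield $D(\cP)=O(n)$. That route loses the comparison constants and is confined to the plane, and we do not use it.

To prove the planar upper bound, we cut about $n^{1/6}$ caps off the polygon. A first map, built in Proposition~\ref{prop:core}, handles what remains with distortion $O(n^{2/3})$, and we scale it down. A second map opens each cap into a sector, at almost unit radial speed and with an angle of almost $2\pi/n$ for each edge. The point is that the two maps can be added without spoiling each other's Jacobian.

\begin{remark}
We do not know whether $D(\cP)-n/\pi$ is bounded over all polygons. Our results for $m\geq3$ are not sharp, and for $m\geq4$ our bound on $C(m,n)$ is doubly exponential in $n$. Whether a polynomial bound holds in all dimensions remains open.
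\end{remark}

\section{Preliminaries}

Here we prove the lower bound (Proposition~\ref{prop:lower}) and study two auxiliary maps (Propositions~\ref{prop:signs} and~\ref{prop:core}).

\begin{notations}
Let $\cP=\{f_1>0,\dots,f_n>0\}\subset\R^m$ be nonempty and bounded, the $f_i$ being affine. We write $\osc=\max-\min$. Given $x\in\cP$, a vector $v$ and an affine function $f$ with $f(x)>0$, we set
\[
[f]=-df(v)/f(x).
\]
The pair $(x,v)$ is usually omitted, here and in differentials. The symbol $[f+g]$ is the average of $[f]$ and $[g]$ with weights proportional to $f(x)$ and $g(x)$. The letters $c$ and $C$ denote positive absolute constants, and $C$ may change from line to line.
\end{notations}

The metric $d_\cP$ is the length metric of $F=F(x,v)=\frac12(1/t^-+1/t^+)$, where $t^\pm>0$ and $x\pm t^\pm v\in\partial\cP$. Since $1/t^+=\max_i[f_i]$ and $1/t^-=-\min_i[f_i]$, we have
\begin{equation}\label{eq:F}
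2F=\osc_i\,[f_i],\qquad F\leq\max_i|[f_i]|\leq2F,
\end{equation}
and likewise $2d_\cP(x,x')=\osc_i\ln(f_i(x)/f_i(x'))$. Redundant inequalities are allowed in these formulas. In particular $|[f]-[g]|\leq2F$ whenever $f$ and $g$ are positive on $\cP$.

The following form of Hadamard's argument reduces upper bounds to local estimates.

\begin{lemma}\label{lem:global}
Let $\Phi:\cP\to\R^m$ and $0<A\leq A'$. Suppose that, for each $x\in\cP$, all limit values of $|\Phi(x')-\Phi(x'')|/F(x,x'-x'')$, as distinct points $x',x''$ tend to $x$, lie in $[A,A']$. Then $\Phi$ is a homeomorphism onto $\R^m$, and $D(\cP)\leq A'/A$.
\end{lemma}

\begin{proof}
The map is locally bi-Lipschitz, hence a local homeomorphism by invariance of domain. It multiplies the length of each curve by a factor in $[A,A']$. As $(\cP,d_\cP)$ is complete, rectifiable paths lift, so $\Phi$ is a covering of $\R^m$ and therefore a homeomorphism. Both spaces being length spaces, distances are also multiplied by factors in $[A,A']$.
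\end{proof}

The lower bound is a length--area argument in the flag simplices used in \cite{Ver15,VW21}.

\begin{proposition}\label{prop:lower}
If $\cP$ has $N$ complete flags, then $D(\cP)^{m-1}\geq N/(m!\,\omega_m)$.
\end{proposition}

\begin{proof}
Choose a point in the relative interior of each nonempty face, and call $o$ the one chosen in $\cP$ itself. Let $\Phi$ satisfy \eqref{eq:dist} and $\Phi(o)=0$. A flag gives points $p_0,\dots,p_m=o$, where $p_j$ belongs to its $j$-dimensional face. For $0=t_0<t_1<\dots<t_m$, put
\[
x(t)=\sum_je^{-t_j}p_j\Big/\sum_je^{-t_j}.
\]
These maps are injective, and different flags give disjoint images.

Let $j(i)$ be the least $j$ with $f_i(p_j)>0$. Every $j\in\{0,\dots,m\}$ occurs as some $j(i)$, because some facet contains the $(j-1)$-face of the flag but not its $j$-face. On a tangent vector $\dot t$, and up to a term independent of $i$, the number $[f_i]$ is the average of the $\dot t_j$ with weights proportional to $f_i(p_j)e^{-t_j}$. These weights concentrate on $j(i)$ when all the gaps $t_j-t_{j-1}$ tend to infinity. Therefore
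\[
2F=(1+o(1))\osc_j\dot t_j,\qquad 2d_\cP(o,x(t))=t_m+O(1).
\]

Write $(t_1,\dots,t_m)=r(\theta_1,\dots,\theta_{m-1},1)$ and $G(r,\theta)=2\Phi(x(t))$. Let $\theta$ range over a compact subset $K$ of $\{0<\theta_1<\dots<\theta_{m-1}<1\}$, a simplex of volume $1/(m-1)!$. Fix $\gamma>1$. For $r\geq r_0$ with $r_0$ large, $|G|/r$ is bounded above and away from zero, and almost everywhere
\[
|\partial_rG|\leq\gamma,\qquad
\gamma D\,|dG|\geq\osc_j\dot t_j\geq r|\dot\theta_l|\quad(1\leq l<m).
\]
The last inequality holds because $r\dot\theta_l=\dot t_l-\theta_l\dot t_m-(1-\theta_l)\dot t_0$. Thus the forms $d\theta_l\circ dG^{-1}$ have norm at most $\gamma D/r$, and they vanish on $\partial_rG$. By Hadamard's inequality,
\[
|\det dG|\geq|\partial_rG|\Big(\frac r{\gamma D}\Big)^{m-1}
\geq\frac{|\partial_rG|^m\,r^{m-1}}{(\gamma^2D)^{m-1}}.
\]
Now $\int_{r_0}^R|\partial_rG|/|G|\,dr\geq\ln R-O(1)$, so H\"older's inequality gives
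\[
\int_{r_0}^R\frac{|\partial_rG|^m}{|G|^m}\,r^{m-1}\,dr\geq(1-o(1))\ln R\qquad(R\to\infty).
\]
The $N$ images of $[r_0,R]\times K$ are disjoint and lie in an annulus over which $|z|^{-m}$ has integral $m\omega_m\ln R+O(1)$. Changing variables and letting $R\to\infty$, we find
\[
m\omega_m\geq N\operatorname{vol}(K)/(\gamma^2D)^{m-1}.
\]
It remains to let $\gamma\to1$ and let $K$ exhaust the simplex.
\end{proof}

Bernig's map \cite{Ber09} is $\sum_i(\ln f_i)\,df_i$. The next statement lets us replace the coefficients $df_i$ by any vectors whose minors have the same signs. Such sign conditions are a known criterion for injectivity \cite{MFR16}, and the use of the Cauchy--Binet formula below is familiar from weighted least squares \cite{BT90}.

\begin{proposition}\label{prop:signs}
Let $W_1,\dots,W_n\in\R^m$ have norm at most $H$. Assume that, for each $m$-element set $B$ with $\det(df_i)_{i\in B}\neq0$, the determinant $\det(W_i)_{i\in B}$ has the same sign as $\det(df_i)_{i\in B}$ and has absolute value at least $1$. Then $\Gamma=\sum_i(\ln f_i)W_i$ is a diffeomorphism from $\cP$ onto $\R^m$, and
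\[
H^{1-m}\max_i|[f_i]|\leq|d\Gamma|\leq nH\max_i|[f_i]|.
\]
In particular $D(\cP)\leq2nH^m$.
\end{proposition}

\begin{proof}
The right-hand inequality is clear. Put $\beta_i=df_i/f_i(x)$ and $L=d\Gamma=\sum_iW_i\otimes\beta_i$. The $\beta_i$ span the dual space, so the Cauchy--Binet formula gives
\[
\det L=\sum_B\det W_B\,\det\beta_B\geq\sum_B|\det\beta_B|>0.
\]
Replacing one vector $W_i$ by $W_i+tz$ multiplies $\det L$ by $1+t\beta_i(L^{-1}z)$. It changes each $\det W_B$ by at most $|t|H^{m-1}|z|$. Hence $|\beta_i(L^{-1}z)|\leq H^{m-1}|z|$, which is the left-hand inequality. We conclude by \eqref{eq:F} and Lemma~\ref{lem:global}.
\end{proof}

\begin{lemma}\label{lem:ranks}
If $m=2$, one can take $H=2n$ and $W_i=\pm(1,r_i)$ with $r_i\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
After a rotation, each $df_i$ has the form $c_i(1,t_i)$. Let $r_i$ be the rank of $t_i$ in increasing order, with ties broken arbitrarily, and give $W_i$ the sign of $c_i$ (either sign if $c_i=0$).
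\end{proof}

\bigskip

From here to the end of Section~\ref{sec:plane}, $\cP$ is an $n$-gon with $n$ larger than a suitable absolute constant. We identify the target plane with $\mathbf C$ and write $\ii=\sqrt{-1}$.

\begin{notations}
Put $q=\lfloor n^{1/6}\rfloor$ and $\eta=q^{-2}$. Choose vertices $p_a$, $a\in\mathbf Z/q$, in cyclic order, so that the arc of $\partial\cP$ from $p_a$ to $p_{a+1}$, called arc $a$, has $k_a$ edges with $2\leq k_a\leq n/q+1$. Let $g_a$ be an affine function that vanishes at $p_a$ and is positive on the rest of $\overline\cP$. Let $h_a$ be an affine function that vanishes at $p_a$ and $p_{a+1}$ and is positive on the rest of arc $a$. The \emph{caps} $\cP\cap\{h_a>0\}$ are pairwise disjoint.
\end{notations}

In the projective coordinates $(g_a,h_a)/(g_a+g_{a+1})$, arc $a$ is the graph of a concave function on $[0,1]$ vanishing at both ends. The rest of the boundary lies below the horizontal axis. This gives three facts.
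\begin{enumerate}
\item[(i)] The $j$-th edge of arc $a$, counted from $p_a$, is defined by a function $f_{a,j}=\ell_{a,j}-h_a$ positive on $\cP$. Here $\ell_{a,j}$ is a nonnegative combination of $g_a$ and $g_{a+1}$, whose first coefficient decreases with $j$ and whose second coefficient increases with $j$.
\item[(ii)] At each point of $\cP$, the sequence $j\mapsto\ell_{a,j}$ decreases and then increases, either part possibly being empty. Its minimum $\phi_a$ is attained at one index or at two consecutive ones.
\item[(iii)] An affine function that is positive on $\cP$ and vanishes at a boundary point outside arc $a$ is a nonnegative combination of $g_a$, $g_{a+1}$ and $h_a$.
\end{enumerate}
We define on $\cP$ the functions
\[
\sigma_a=\ln\frac{g_a}{g_{a+1}},\qquad
\chi_{a,j}=\ln\frac{\ell_{a,j}}{f_{a,j}},\qquad
\chi_a=\ln\frac{\phi_a}{\phi_a-h_a}.
\]
The function $\chi_a$ has the sign of $h_a$, and each $\chi_{a,j}$ lies between $0$ and $\chi_a$.

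The $\phi_a$ are not differentiable everywhere, so we adopt a convention. Given $x$, choose for each $a$ a convex combination $\ell_a^*$ of those $\ell_{a,j}$ that are minimal at $x$, and put $f_a^*=\ell_a^*-h_a$. Near $x$, our maps will be $\mathrm C^1$ functions of the point and of $\phi_1,\dots,\phi_q$. \emph{Their differentials at $x$ are computed with $\phi_a$ replaced by $\ell_a^*$, and all estimates hold for every choice of the $\ell_a^*$.} For $x',x''$ near $x$, the difference $\phi_a(x')-\phi_a(x'')$ equals $\ell_a^*(x')-\ell_a^*(x'')$ for some such choice. Such estimates therefore suffice for Lemma~\ref{lem:global}.

When $a$ is fixed, we drop it from $\sigma,\chi,\chi_j,\ell_j,\ell^*,f^*,h$. Let $\lambda_j$ and $\lambda$ be the proportions that the $g_a$-term contributes to $\ell_j(x)$ and to $\ell^*(x)$. By (i), $\lambda_j$ decreases with $j$. We have
\begin{equation}\label{eq:dchi}
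d\sigma=[g_{a+1}]-[g_a],\qquad d\chi=[f^*]-\lambda[g_a]-(1-\lambda)[g_{a+1}].
\end{equation}
Differentiating $1-e^{-\chi_j}=(h/\ell^*)(\ell^*/\ell_j)$ gives
\begin{equation}\label{eq:munu}
[f_{a,j}]-[\ell_j]=d\chi_j=\mu_j\,d\chi+\nu_j\,d\sigma,
\end{equation}
where $\mu_j=f^*(x)/f_{a,j}(x)\in(0,1]$ and $\nu_j=(e^{\chi_j}-1)(\lambda-\lambda_j)$.

Let $I$ be the interval with endpoints $[g_a]$ and $[g_{a+1}]$. It contains $[\ell^*]$ and all the $[\ell_j]$. If $\chi\geq1$, then $[h]=[\ell^*]-d\chi/(e^\chi-1)$, and hence
\begin{equation}\label{eq:outside}
\operatorname{dist}([f],I)\leq|d\chi|\quad\text{for $f=f^*$ and for every $f$ as in (iii).}
\end{equation}

Let $\Omega$ be the oscillation of the cyclic sequence
\begin{equation}\label{eq:seq}
[g_1],\ [f_1^*],\ [g_2],\ [f_2^*],\ \dots,\ [g_q],\ [f_q^*].
\end{equation}
By \eqref{eq:F} and \eqref{eq:dchi}, $\max(|d\sigma_a|,|d\chi_a|)\leq\Omega\leq2F$ for every $a$. The forms $d\chi_a$ and $d\sigma_a$ are independent, as one sees in the coordinates above. Finally, put $e_a=\exp(2\pi\ii a/q)$, $T=\tan(\pi/q)$ and $w=\eta T/4$, and define
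\[
\Psi=\sum_ae_a(\ii\sigma_a+w\chi_a):\cP\to\mathbf C.
\]

\begin{proposition}\label{prop:core}
There is an absolute constant $c>0$ such that the following holds with $\rho=c/q^4$.
\begin{enumerate}
\item $\rho\,\Omega\leq|d\Psi|\leq3\Omega$.
\item If $\chi_a(x)\leq1$ for all $a$, then $F\leq4\Omega$.
\item Suppose $\chi_a(x)\geq1$, and let $(X,Y)$ be the basis dual to $(d\chi_a,d\sigma_a)$. Then $U_0=d\Psi(X)$ and $V_0=d\Psi(Y)$ have modulus at most $6$, and
\[
\det(U_0,V_0)\geq\rho\max(|U_0|,|V_0|),\qquad\det(\zeta,V_0)\geq\rho|\zeta|
\]
for every $\zeta=e_a(\alpha+\ii\beta)$ with $|\beta|\leq(1-\eta)\pi\alpha/q$.
\end{enumerate}
\end{proposition}

The proof rests on a lemma about \emph{unimodal} cyclic sequences, meaning those whose increments are nonnegative on one cyclic interval of indices and nonpositive on its complement. The sequence \eqref{eq:seq} is unimodal, because the forms $-df/f(x)$ occurring in it lie in cyclic order on the boundary of the polar of $\cP-x$. The same property underlies Alexander's formula for polygonal Hilbert metrics; see \cite{Ver14}.

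\begin{lemma}\label{lem:unimodal}
Let $Z_1,\dots,Z_r$ be the vertices, in cyclic order, of a convex polygon of diameter $\Delta$. Suppose that each vertex is at distance at least $\rho>0$ from the line through its two neighbours. If $(t_j)$ is a unimodal cyclic sequence with oscillation $\Omega$, then
\[
\rho\,\Omega\leq\Big|\sum_j(t_{j+1}-t_j)Z_j\Big|\leq\Delta\,\Omega.
\]
\end{lemma}

\begin{proof}
We may assume $\Omega>0$. The positive increments add up to $\Omega$ and the negative ones to $-\Omega$. So the sum is $\Omega(z-z')$, where $z$ and $z'$ lie in the convex hulls of two complementary cyclic intervals of vertices. These hulls are disjoint, so their distance is attained at a vertex of one of them. That vertex is at distance at least $\rho$ from the hull of all the other vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]\mbox{}

\case{Point (1).} By \eqref{eq:dchi},
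\[
d\Psi=\sum_a\Big(([f_a^*]-[g_a])Z_a^-+([g_{a+1}]-[f_a^*])Z_a^+\Big),
\]
where $Z_a^-=e_a(\ii+\lambda w)$ and $Z_a^+=e_a(\ii-(1-\lambda)w)$, with $\lambda\in[0,1]$ depending on $a$. The segments $\{e_a(\ii+t):|t|\leq T\}$ are the sides of a regular $q$-gon, and $w\leq T/4$. Hence $Z_1^-,Z_1^+,Z_2^-,\dots$ are the vertices, in cyclic order, of a convex polygon of diameter at most $3$.

Among three consecutive vertices, two lie on the same side of the regular polygon, at distance $w$ from each other. The third is at distance at least $\frac34T\sin(2\pi/q)$ from the line of that side. The triangle they form has diameter at most $C/q$, so its heights are at least $w/(Cq)\geq1/(Cq^4)$. Lemma~\ref{lem:unimodal} applies.

\case{Point (2).} Here $|\nu_j|\leq2$ for all the edges of all the arcs. By \eqref{eq:munu}, each $[f_{a,j}]$ is within $3\Omega$ of the range of \eqref{eq:seq}. Hence $2F\leq7\Omega$.

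\case{Point (3).} By \eqref{eq:outside}, $\Omega\leq2|d\chi|+|d\sigma|$, which bounds $|U_0|$ and $|V_0|$.

On the vector $Y$ we have $\Omega=1$, and the two increments of \eqref{eq:seq} belonging to arc $a$ are $1-\lambda$ and $\lambda$. By unimodality all the other increments are nonpositive. Thus $V_0=\ii e_a-z'$, where $z'$ is a convex combination of the $Z_b^\pm$ with $b\neq a$.

Rotate the target so that $e_a=1$. Each such point is $Z=e^{\ii\gamma}(\ii+t)$, with $|t|\leq w$ and $2\pi/q\leq|\gamma|\leq\pi$. Setting $u=1-\cos\gamma$, we have $|\sin\gamma|\leq u/T$, $T^2\leq u$, and
\[
\ii-Z=(\sin\gamma-t\cos\gamma)+\ii(u-t\sin\gamma).
\]
As $|\beta|\leq(1-\eta)T\alpha$, it follows that
\begin{equation}\label{eq:margin}
\det(\zeta,\ii-Z)\geq\alpha\Big(u-\frac{wu}T-(1-\eta)u-wT\Big)
\geq\frac{\alpha\eta u}2\geq\frac{\eta T^2}4|\zeta|.
\end{equation}
For $c$ small enough, this gives $\det(\zeta,V_0)\geq\rho|\zeta|$.

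By point (1), the distance from $V_0$ to $\R U_0$ and the distance from $U_0$ to $\R V_0$ are both at least $\rho$. So only the sign of $\det(U_0,V_0)$ remains to be found. Draw a strictly convex closed curve through all the $Z_b^\pm$. Keeping $Z_a^\pm$ fixed, slide the other points along this curve, in their cyclic order, until they merge at the position $Z$ of $Z_{a+1}^-$. By Lemma~\ref{lem:unimodal}, the linear map given by the formula in point (1) stays invertible before the points merge. Its limit is $w\,d\chi+(\ii-Z)\,d\sigma$, whose determinant in the basis $(X,Y)$ is positive by \eqref{eq:margin}. Hence $\det(U_0,V_0)>0$.
\end{proof}

\section{Optimal Lipschitz equivalence to the Euclidean plane}\label{sec:plane}

We now add to a small multiple of $\Psi$ one term for each cap.

Fix a $\mathrm C^1$ function $\kappa:\R\to\R$ with $0\leq\kappa'\leq1$, $\kappa=0$ on $(-\infty,1]$ and $\kappa'=1$ on $[2,\infty)$. Put $\tilde\kappa(t)=\kappa(t-1)$ and
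\[
\Theta_a=\sum_{l=1}^{k_a-1}\Big(\tilde\kappa\big(\max_{j>l}\chi_{a,j}\big)-\tilde\kappa\big(\max_{j\leq l}\chi_{a,j}\big)\Big).
\]
Let $\delta=100/(n\rho)$ and $\eps=(1-\eta)\pi/(2n)$. Since $q^6\leq n$, we have $\delta\leq C\eta$. Define $\Phi:\cP\to\mathbf C$ by
\[
\Phi=\delta\Psi+\sum_ae_a\Big(\tfrac12\kappa(\chi_a)+\ii\eps\Theta_a\Big).
\]
The term of index $a$ vanishes outside $\{\chi_a>1\}$, so at most one of these terms is nonzero near any given point.

\begin{theorem}\label{thm:plane}
There is an absolute constant $C$ such that every convex polygon $\cP$ with $n\geq3$ vertices satisfies
\[
\frac n\pi\leq D(\cP)\leq\frac n\pi+Cn^{2/3}.
\]
For large $n$, the upper bound is achieved by a multiple of $\Phi$.
\end{theorem}

We first show that $\Theta_a$ measures the part of the Hilbert norm that $\Psi$ does not control.

\begin{lemma}\label{lem:theta}
At a point where $\chi=\chi_a>1$, we have $d\Theta_a=E\,d\chi+M\,d\sigma$ with $|E|\leq n/q$ and $M\geq0$, and $E=M=0$ if $\chi\leq2$. Moreover $|d\Theta_a|\leq4nF/q$ and
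\begin{equation}\label{eq:norm}
2F\leq2|d\chi|+(M+41)|d\sigma|.
\end{equation}
\end{lemma}

\begin{proof}
By (ii), the $l$-th term of $\Theta_a$ coincides near $x$ with
\[
\tilde\kappa(\chi)-\tilde\kappa(\chi_l),\qquad
\tilde\kappa(\chi_{l+1})-\tilde\kappa(\chi)\qquad\text{or}\qquad
\tilde\kappa(\chi_{l+1})-\tilde\kappa(\chi_l),
\]
according as $\ell_l(x)$ is greater than, less than or equal to $\ell_{l+1}(x)$. In particular $\Theta_a$ has the regularity required by our convention. The differential of each term is at most $4F$ in absolute value. By \eqref{eq:munu}, its coefficient on $d\chi$ is a difference of two numbers in $[0,1]$. There are $k_a-1\leq n/q$ terms, and their differentials vanish if $\chi\leq2$.

If $\ell_j(x)$ is the unique minimum, then $\nu_j=0$. Every other index $j$ occurs exactly once in the list of terms, with a plus sign if $\lambda_j<\lambda$ and a minus sign if $\lambda_j>\lambda$. Consequently
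\[
M=\sum_j\tilde\kappa'(\chi_j)\,|\nu_j|.
\]
If $\chi_j\geq3$ then $\tilde\kappa'(\chi_j)=1$, and otherwise $|\nu_j|\leq e^3-1<20$. So the sum of any two of the $|\nu_j|$ with distinct indices is at most $M+40$. By \eqref{eq:munu}, $[f_{a,j}]$ is within $|d\chi|+|\nu_j||d\sigma|$ of $I$. By \eqref{eq:outside}, the values $[f]$ of the edges outside arc $a$ are within $|d\chi|$ of $I$. As $I$ has length $|d\sigma|$, formula \eqref{eq:F} yields \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The lower bound is Proposition~\ref{prop:lower} with $N=2n$ and $\omega_2=\pi$. Proposition~\ref{prop:signs} and Lemma~\ref{lem:ranks} give $D(\cP)\leq8n^3$, so we may assume $n$ large. Since $\eta\leq Cn^{-1/3}$, it is enough by Lemma~\ref{lem:global} to prove
\begin{equation}\label{eq:goal}
(1-C\eta)\frac\pi n\,F\leq|d\Phi|\leq(1+C\eta)F.
\end{equation}

We have $|d\Psi|\leq6F$, $|d\chi_a|\leq2F$ and $\eps|d\Theta_a|\leq2\pi F/q$. The two summands in a cap term are orthogonal, so
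\[
|d\Phi|\leq6\delta F+F\sqrt{1+4\pi^2\eta}\leq(1+C\eta)F.
\]
For the other inequality we distinguish three cases. Recall that $\delta\rho=100/n$.

\case{Case 1: $\chi_a(x)\leq1$ for all $a$.} Then $d\Phi=\delta\,d\Psi$, and points (1) and (2) of Proposition~\ref{prop:core} give $|d\Phi|\geq25F/n$.

\medskip

In the two remaining cases $\chi=\chi_a(x)>1$ for one index $a$. With the notation of Proposition~\ref{prop:core} and Lemma~\ref{lem:theta}, we have $d\Phi=U\,d\chi+V\,d\sigma$, where
\[
U=\delta U_0+\zeta,\qquad V=\delta V_0+\ii e_a\eps M,\qquad
\zeta=e_a\big(\tfrac12\kappa'(\chi)+\ii\eps E\big).
\]
Either $E=0$, or $\kappa'(\chi)=1$ and $\eps|E|\leq(1-\eta)\pi/(2q)$. So point (3) of Proposition~\ref{prop:core} applies to $\zeta$, and
\begin{equation}\label{eq:det}
\begin{split}
\det(U,V)&=\delta^2\det(U_0,V_0)+\delta\det(\zeta,V_0)+\eps M\det(U,\ii e_a)\\
&\geq\delta\rho|U|+\eps M\det(U,\ii e_a).
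\end{split}
\end{equation}
We will also use the identities $\det(U,d\Phi)=\det(U,V)\,d\sigma$ and $\det(d\Phi,V)=\det(U,V)\,d\chi$.

\case{Case 2: $1<\chi\leq2$.} Here $M=0$. Hence $\det(U,V)\geq\delta\rho|U|$, and also $\det(U,V)\geq\delta^2\det(U_0,V_0)\geq\delta\rho|V|>0$. With \eqref{eq:norm}, this gives
\[
|d\Phi|\geq\delta\rho\max(|d\chi|,|d\sigma|)\geq\frac{100}n\cdot\frac{2F}{43}\geq\frac\pi nF.
\]

\case{Case 3: $\chi>2$.} Here $\kappa'(\chi)=1$, $(\eps E)^2\leq C\eta$ and $\delta|U_0|\leq C\eta$. So both $|U|$ and $\det(U,\ii e_a)$ are within $C\eta$ of $\frac12$. By \eqref{eq:det}, and because $41\eps\leq100/n$,
\begin{equation}\label{eq:sigma}
|d\Phi|\geq\big(\delta\rho+(1-C\eta)\eps M\big)|d\sigma|\geq(1-C\eta)\,\eps\,(M+41)|d\sigma|.
\end{equation}
The first of these inequalities also gives $|V||d\sigma|\leq(6\delta+\eps M)|d\sigma|\leq C|d\Phi|/\rho$. Therefore
\[
|d\chi|\leq\frac{|d\Phi|+|V||d\sigma|}{|U|}\leq Cq^4|d\Phi|\leq Cn\eta\,|d\Phi|.
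\]
Inserting this and \eqref{eq:sigma} into \eqref{eq:norm}, we obtain
\[
F\leq\Big(Cn\eta+\frac{1+C\eta}{2\eps}\Big)|d\Phi|\leq(1+C\eta)\frac n\pi\,|d\Phi|.
\]
This proves \eqref{eq:goal} and the theorem.
\end{proof}

\section{Uniform Lipschitz equivalence to Euclidean space}

We return to polytopes of arbitrary dimension $m\geq2$.

\begin{theorem}\label{thm:space}
There are constants $C(m,n)$ such that every polytope $\cP\subset\R^m$ with $n$ facets and $N$ complete flags satisfies
\[
\Big(\frac N{m!\,\omega_m}\Big)^{1/(m-1)}\leq D(\cP)\leq C(m,n).
\]
One can take $C(m,n)=\exp(m^{Cmn})$ with $C$ absolute.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. The hypothesis of Proposition~\ref{prop:signs} involves $\cP$ only through the signs $s_B\in\{-1,0,1\}$ of the minors $\det(df_i)_{i\in B}$. It is the system
\[
s_B\det(W_i)_{i\in B}\geq1\qquad\text{for all $B$ with $s_B\neq0$},
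\]
which is solved by a large multiple of $(df_i)$. For given $m$ and $n$, only finitely many such systems occur. Fix one solution of each, and let $H$ bound all the vectors so chosen. Then $D(\cP)\leq2nH^m$ for every $\cP$.

For the explicit value we use \cite[Theorem~4 and Remark~1]{BR10}: a nonempty subset of $\R^k$ defined by sign conditions on integer polynomials of degree at most $d$, with coefficients of bit size at most $\tau$, contains a point of norm at most $2^{\tau d^{O(k)}}$. Here $k=mn$, $d=m$ and the nonzero coefficients are $\pm1$.
\end{proof}

\begin{corollary}
A family of bounded open convex subsets of $\R^m$ has bounded Euclidean distortion if and only if its members are polytopes with a bounded number of facets.
\end{corollary}

\begin{proof}
A domain of finite distortion is a polytope by \cite{CV11}. Apply Theorem~\ref{thm:space}, noting that $N\geq n$.
\end{proof}

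In dimension three we can avoid the system above. Two coordinates come from Lemma~\ref{lem:ranks}, and the third is a length measured along their fibres.

\begin{theorem}\label{thm:three}
Every polytope $\cP\subset\R^3$ with $n$ facets satisfies $D(\cP)\leq240\,n^8$.
\end{theorem}

\begin{proof}
Let $s$ be the third coordinate and $J=s(\cP)$. Apply Lemma~\ref{lem:ranks} to the restrictions of the $df_i$ to the horizontal plane, and put
\[
\Gamma=(\Gamma_1,\Gamma_2)=\sum_i(\ln f_i)W_i:\cP\to\R^2.
\]
By Proposition~\ref{prop:signs}, applied in each horizontal slice, $(\Gamma,s)$ is a real-analytic diffeomorphism from $\cP$ onto $\R^2\times J$. In these coordinates $(\xi,s)$, the functions $u_i=\ln f_i$ satisfy $|\nabla_\xi u_i|\leq2n$.

\case{Step 1: each $u_i(\xi,\cdot)$ has at most $Q=n^4+1$ intervals of monotonicity.} The $W_i$ are the integer vectors $\pm(1,r_i)$. So, after exponentiating and clearing denominators, the equations $\Gamma_1=\xi_1$ and $\Gamma_2=\xi_2$ become polynomial equations of degrees at most $n$ and $n^2$. On the curve they define in $\cP$, the zeros of $\partial_su_i$ are those of the polynomial
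\[
\det(df_i,d\Gamma_1,d\Gamma_2)\prod_jf_j,
\]
which has degree at most $n$. Near a point of this curve, the complex solutions of the first two equations form a smooth curve parametrized by $s$. Hence, unless $\partial_su_i(\xi,\cdot)$ vanishes identically, each of its zeros is an isolated complex solution of the three equations. By B\'ezout's inequality there are at most $n\cdot n^2\cdot n$ of them.

\case{Step 2: the third coordinate.} Fix $s_0\in J$ and define
\[
\Xi(\xi,s)=\sum_i\int_{s_0}^s|\partial_su_i(\xi,t)|\,dt.
\]
By Step 1, the variation of $u_i(\xi,\cdot)$ between $s_0$ and $s$ is the maximum of $\sum_l|u_i(\xi,t_{l+1})-u_i(\xi,t_l)|$ over subdivisions into at most $Q$ intervals. Each of these sums is $4nQ$-Lipschitz in $\xi$. So $\Xi$ is Lipschitz in $\xi$ with constant $\Lambda=4n^2Q\leq8n^6$. We set $\Phi=(\Gamma,\Xi/\Lambda)$.

\case{Step 3: local estimates.} For a tangent vector $v=(\dot\xi,\dot s)$, put $\|v\|=\max_i|du_i(v)|$ and $S=\sum_i|\partial_su_i|\,|\dot s|$. We have $|\dot\xi|\leq2n^2\|v\|$ and $|du_i(v)-\dot s\,\partial_su_i|\leq2n|\dot\xi|$. Therefore
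\[
\|v\|\leq S+2n|\dot\xi|,\qquad S\leq5n^4\|v\|\leq\Lambda\|v\|.
\]
Consider two points tending to $x$ whose coordinates differ by $v$. Up to $o(\|v\|)$, the increment of $\Xi$ between them differs from $\pm S$ by at most $\Lambda|\dot\xi|$. Up to the same error, the increment $\Delta\Phi$ satisfies
\[
|\Delta\Phi|\leq2|\dot\xi|+S/\Lambda\leq5n^2\|v\|,\qquad
\|v\|\leq2\Lambda|\Delta\Phi|+2n|\dot\xi|\leq3\Lambda|\Delta\Phi|.
\]
Since $F\leq\|v\|\leq2F$, Lemma~\ref{lem:global} gives $D(\cP)\leq30n^2\Lambda\leq240\,n^8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR10} S. Basu and M.-F. Roy, Bounding the radii of balls meeting every connected component of semi-algebraic sets, \emph{J. Symbolic Comput.} 45 (2010); arXiv:0911.1340.

\bibitem{BH13} Y. Benoist and D. Hulin, Cubic differentials and finite volume convex projective surfaces, \emph{Geom. Topol.} 17 (2013).

\bibitem{BT90} A. Ben-Tal and M. Teboulle, A geometric property of the least squares solution of linear equations, \emph{Linear Algebra Appl.} 139 (1990).

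\bibitem{Ber09} A. Bernig, Hilbert geometry of polytopes, \emph{Arch. Math.} 92 (2009); arXiv:0812.1080.

\bibitem{BL03} M. Bonk and U. Lang, Bi-Lipschitz parameterization of surfaces, \emph{Math. Ann.} 327 (2003), 135--169.

\bibitem{CVV} B. Colbois, C. Vernicos and P. Verovic, Hilbert geometry for convex polygonal domains, \emph{J. Geom.} 100 (2011); arXiv:0804.1620.

\bibitem{CV11} B. Colbois and P. Verovic, Hilbert domains quasi-isometric to normed vector spaces, arXiv:0804.1619.

\bibitem{dlH93} P. de la Harpe, On Hilbert's metric for simplices, in \emph{Geometric group theory, Vol.~1}, Cambridge Univ. Press, 1993.

\bibitem{DW15} D. Dumas and M. Wolf, Polynomial cubic differentials and convex polygons in the projective plane, \emph{Geom. Funct. Anal.} 25 (2015); arXiv:1407.8149.

\bibitem{FP25} X. Flamm and A. Parreau, Non-Archimedean Hilbert geometry and degenerations of real Hilbert geometries, arXiv:2503.22671.

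\bibitem{FK05} T. Foertsch and A. Karlsson, Hilbert metrics and Minkowski norms, \emph{J. Geom.} 83 (2005); arXiv:math/0407197.

\bibitem{MFR16} S. M\"uller, E. Feliu, G. Regensburger, C. Conradi, A. Shiu and A. Dickenstein, Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry, \emph{Found. Comput. Math.} 16 (2016); arXiv:1311.5493.

\bibitem{Nus88} R. D. Nussbaum, \emph{Hilbert's projective metric and iterated nonlinear maps}, Mem. Amer. Math. Soc. 75 (1988), no.~391.

\bibitem{Ver14} C. Vernicos, On the Hilbert geometry of convex polytopes, in \emph{Handbook of Hilbert geometry}, Eur. Math. Soc., 2014; arXiv:1406.0733.

\bibitem{Ver15} C. Vernicos, Lipschitz characterisation of polytopal Hilbert geometries, \emph{Osaka J. Math.} 52 (2015); arXiv:0812.1032.

\bibitem{VW21} C. Vernicos and C. Walsh, Flag-approximability of convex bodies and volume growth of Hilbert geometries, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021); arXiv:1809.09471.

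\end{thebibliography}

\end{document}
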